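# Procesi and Posner theorems for wheeled PROPs in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derksen and Makam characterised the wheeled PROPs of characteristic 0 that embed in the mixed tensor algebra of $K^n$ with commutative coefficients. We solve this embedding problem over every field, for every object of a symmetric tensor category of moderate growth. This includes all finite-dimensional vector spaces and superspaces. We also prove that a PROP, with or without wheels, embeds in the mixed tensor algebra of such an object, over some extension field, if and only if it is prime and satisfies a permutation identity. Along the way we construct a tensor category of fractions for every prime rigid braided category of subfactorial growth. This extends a theorem of O'Sullivan on symmetric categories in characteristic 0.

## 1. Introduction

### Setting

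Let $K$ be any field. PROPs and wheeled PROPs are $K$-linear, the latter as in [DM]. We write $\mathcal A^r_s$ for the part with $r$ inputs and $s$ outputs, and elements are always homogeneous. The initial wheeled PROP is $\mathcal Z=\bigoplus_n K[t]S_n$, where $t$ is the loop.

A PROP or wheeled PROP $\mathcal A$ is *prime* if $1\ne0$ and $a\otimes b\neq0$ whenever $a,b\ne0$. It is *PI* if $KS_d\to\mathcal A^d_d$ is not injective for some $d$.

A *tensor category* over a field $L$ is an essentially small $L$-linear abelian rigid monoidal category with $\operatorname{End}(\mathbf 1)=L$ and all objects of finite length. It is symmetric unless we call it braided. It has *moderate growth* if, for each object $A$, the length of $A^{\otimes n}$ is exponentially bounded.

For an object $V$ of a tensor category $\mathcal C$ and a commutative algebra $R$ in $\operatorname{Ind}\mathcal C$, define wheeled PROPs
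$$(\mathcal V_R)^r_s=\operatorname{Hom}(V^{\otimes r},R\otimes V^{\otimes s}),\qquad \mathcal V=\mathcal V_{\mathbf 1}.$$
Put $I_V=\ker(\mathcal Z\to\mathcal V)$. For a vector space $V$, $\mathcal V_R$ is the wheeled PROP $R\otimes\mathcal V$ of [DM]. For a superspace, it consists of the even tensors with coefficients in a supercommutative algebra $R$.

### Previous results

In characteristic 0, Derksen and Makam [DM, Theorem 7.3] generalised Procesi's embedding theorem [P]. For $V=K^n$, a wheeled PROP embeds in some $\mathcal V_R$ if and only if it satisfies $t=n$ and $\mathrm{Alt}_{n+1}=0$. They also classified the ideals of $\mathcal Z$, and showed that the simple sub-wheeled PROPs of $\mathcal V$ are the invariants of reductive groups. Their proofs use complete reducibility and the first fundamental theorem of invariant theory. For superspaces in characteristic $p$ both can fail [CEKO].

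The strongest general result I know is O'Sullivan's [OS]. In characteristic 0, he constructs a super Tannakian category of fractions for every prime rigid symmetric category whose objects satisfy permutation identities; see also [CEO, §2.2].

In characteristic $p$, and for braided categories, such abelian envelopes have been constructed under additional hypotheses, typically the existence of splitting objects [BEO, C1, CEH, CEO]. Coulembier, Etingof and Ostrik [CEO] study which prime tensor ideals are kernels of functors to tensor categories. For quantum tilting modules this is settled by [CEO] together with [N]. For the modular group algebra $KS_\infty$, Coulembier [C2] recently proved that T-prime ideals admit a categorical dimension.

### New results

**Theorem A.** *Let $V$ be an object of a tensor category of moderate growth over $K$. A wheeled PROP $\mathcal P$ embeds in $\mathcal V_R$ for some $R$ if and only if*

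* **(A1)** *$I_V$ maps to zero in $\mathcal P$, and*
* **(A2)** *$z\otimes a\ne0$ for all $z\in\mathcal Z\setminus I_V$ and all $0\neq a\in\mathcal P$.*

For $V=K^n$, condition (A1) says $t=n$ and $\mathrm{Alt}_{n+1}=0$, in every characteristic [DP]. In characteristic 0, (A2) is then automatic, and we recover the Derksen–Makam theorem. In characteristic $p$, (A2) cannot be omitted for any $n\geq2$ (Proposition 4.3).

The next result is an analogue of Posner's theorem on prime PI rings.

**Theorem B.** *A PROP or wheeled PROP over $K$ is prime and PI if and only if it embeds in $\mathcal V$ for an object $V$ of a tensor category of moderate growth over an extension field of $K$.*

This describes the prime ideals of $\mathcal Z$ over every field. It also realises every nonzero prime ideal of the PROP $\bigoplus_n KS_n$ by an object of a tensor category (Corollary 6.2).

Theorem B rests on a statement about braided categories. Call a $K$-linear monoidal category *prime* if $\mathrm{id}_{\mathbf 1}\ne0$ and tensor products of nonzero morphisms are nonzero. Following [CEO], call it *faithfully prime* if moreover all the maps
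$$\operatorname{Hom}(X,Y)\otimes_K\operatorname{Hom}(X',Y')\to\operatorname{Hom}(X\otimes X',Y\otimes Y')$$
are injective. Let $T_\sigma$ be the positive braid lifting a reduced expression of $\sigma\in S_n$. An object $Y$ of a braided category is *PI* if, for some $n$, the $n!$ endomorphisms $T_\sigma$ of $Y^{\otimes n}$ are linearly dependent over $K$. This holds if $\dim_K\operatorname{End}(Y^{\otimes n})<n!$ for some $n$.

**Theorem C.** *Let $\mathcal T$ be an essentially small, additive, $K$-linear, rigid braided category. Suppose that $\mathcal T$ is prime and all its objects are PI. Then there are a braided tensor category $\mathcal Q$ over a field $L\supseteq K$ and a faithful $K$-linear braided monoidal functor $\iota:\mathcal T\to\mathcal Q$ such that:*

1. *Every object of $\mathcal Q$ is a quotient of some $\iota Y$.*
2. *For every $\varphi:\iota Y\to\iota Y'$ there is a nonzero $u:U\to\mathbf 1$ in $\mathcal T$ with $\iota u\otimes\varphi$ in the image of $\iota$.*
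3. *Every faithful $K$-linear braided monoidal functor from $\mathcal T$ to a braided tensor category over an extension of $K$ extends to an exact braided monoidal functor on $\mathcal Q$.*

*If $\mathcal T$ is faithfully prime, then $L=K$. If $\mathcal T$ is symmetric, then $\mathcal Q$ is symmetric and has moderate growth.*

Apply this to quotient categories. In a rigid braided category with PI objects, every faithfully prime tensor ideal is the kernel of a monoidal functor to a tensor category over $K$. In the terminology of [CEO], it is *of abelian type*. This covers tilting modules of all reductive groups in all characteristics, the case that motivates [CEO]. Without the PI hypothesis the conclusion fails [CEO, §2.2].

Finally, we extend the invariant-theoretic result of [DM, §6] from simple sub-wheeled PROPs to arbitrary ones.

**Theorem D.** *Let $K$ be algebraically closed, let $V$ be as in Theorem A, and let $\mathcal A\subseteq\mathcal V$ be a sub-wheeled PROP. Let $G\subseteq GL(V)$ be the subgroup scheme fixing $\mathcal A$ pointwise. Then $v\in\mathcal V$ is $G$-invariant if and only if $z\otimes v\in\mathcal A$ for some nonzero $z\in\mathcal A$.*

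**Scope and credit.** In characteristic 0, the statements about wheeled PROPs and rigid symmetric categories should be regarded as essentially O'Sullivan's. To my knowledge the following are new:

* Theorems A–D in positive characteristic;
* Theorem B for PROPs without wheels, in any characteristic;
* Theorem C for braided categories, in any characteristic.

Localising presheaves at torsion is O'Sullivan's idea. His proof that it works uses supergroups, which we replace by the elementary Lemma 3.1. Etingof and Penneys [EP] exploited linear dependence among braids for a different purpose. Section 6 is in the spirit of Razmyslov's absorption of traces in PI algebras.

## 2. Preliminaries

An object's name also denotes its identity morphism. We use the following standard facts about a braided tensor category $\mathcal C$ [EGNO]. The unit is simple. The tensor product on $\operatorname{Ind}\mathcal C$ is exact, and tensor products of nonzero morphisms are nonzero. Finally, $\dim\operatorname{End}(A)\le\operatorname{length}(A^*\otimes A)$. Hence in a category of moderate growth every object is PI over the ground field.

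A wheeled PROP $\mathcal A$ determines an additive rigid symmetric category $\mathcal T(\mathcal A)$, by the construction of [JSV]. Its objects are finite direct sums of tensor words in a generator $E$ and its dual. Its morphisms are determined by
$$\mathcal A^r_s=\operatorname{Hom}(E^{\otimes r},E^{\otimes s})\cong\operatorname{Hom}(E^{\otimes r}\otimes E^{*\otimes s},\mathbf 1).$$
The construction is functorial. A homomorphism $\mathcal A\to\mathcal V$ amounts to a $K$-linear symmetric monoidal functor $\mathcal T(\mathcal A)\to\mathcal C$ with $E\mapsto V$, and it is injective exactly when the functor is faithful. Morphisms of $\mathcal T(\mathcal A)$ are matrices over $\mathcal A$, so $\mathcal T(\mathcal A)$ is prime if $\mathcal A$ is.

For an object $Y$ of an additive symmetric monoidal category, linear over a field $L\supseteq K$, let $c_n(Y)$ be the $K$-dimension of the image of $KS_n$ in $\operatorname{End}(Y^{\otimes n})$.

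**Lemma 2.1.** *(a) If a nonzero element of $LS_d$ kills $Y^{\otimes d}$, then $c_n(Y)\le C^n$ for some constant $C$. In particular, $Y$ is PI over $K$.*

*(b) Duals, tensor products and direct sums of PI objects are PI.*

*Proof.* (a) We follow Latyshev's proof of Regev's codimension theorem. Multiply the relation by a permutation and a scalar to put it in the form $w_0=\sum_{\tau\neq w_0}a_\tau\tau$, where $w_0\in S_d$ reverses the order. It holds on any $d$ of the $n$ tensor factors. So a permutation with a decreasing subsequence of length $d$ acts as a combination of the other rearrangements of that subsequence. All of these have fewer inversions.

After at most $n^2$ rounds, every permutation is a combination of permutations with no such subsequence. The coefficients are integer polynomials of degree at most $n^2$ in the $a_\tau$. Each remaining permutation is a union of fewer than $d$ increasing subsequences, so there are at most $d^{2n}$ of them. Hence $c_n(Y)\le(n^2+1)^{d!}d^{2n}$.

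(b) We have $c_n(Y^*)=c_n(Y)$ and $c_n(Y\otimes Y')\le c_n(Y)c_n(Y')$. Taking matrix entries for the $2^n$ summands of $(Y\oplus Y')^{\otimes n}$ gives
$$c_n(Y\oplus Y')\le4^n\max_k c_k(Y)c_{n-k}(Y').$$
By (a), all three sequences are exponentially bounded, hence eventually less than $n!$. ∎

## 3. Generalised inverses

In this section $\mathcal T$ is an essentially small additive $K$-linear rigid braided category with $\mathrm{id}_{\mathbf 1}\neq0$, all of whose objects are PI.

**Lemma 3.1.** *For every $f:Y\to X$ in $\mathcal T$ there are a nonzero $u:U\to\mathbf 1$ and a morphism $h:U\otimes X\to Y$ with*
$$f\circ h\circ(U\otimes f)=u\otimes f.\tag{1}$$

For a matrix of rank $N$ this is Cramer's rule, with $u$ given by the $N\times N$ minors.

*Proof.* Since $X$ is PI, there is a least $N\ge0$ for which there is a nontrivial relation
$$\sum_{\sigma\in S_{N+1}}a_\sigma\,T_\sigma\circ f^{\otimes(N+1)}=0.$$
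Choose a coset $\delta S_N$ on which the coefficients are not all zero, with $\delta$ its shortest element. Then $T_{\delta\tau}=T_\delta T_\tau$ for $\tau\in S_N$. Put
$$w=\sum_{\tau\in S_N}a_{\delta\tau}\,T_\tau\circ f^{\otimes N}:\ Y^{\otimes N}\to X^{\otimes N}.$$
We have $w\ne0$ by minimality of $N$; for $N=0$ use $\mathrm{id}_{\mathbf 1}\neq0$. Composing the relation with $T_\delta^{-1}$ gives
$$w\otimes f=-\sum_{\sigma\notin\delta S_N}a_\sigma\,T_\delta^{-1}T_\sigma\circ f^{\otimes(N+1)}.$$

In each braid on the right, the strand ending in position $N+1$ starts in a position $i\le N$. By naturality, slide the $i$-th copy of $f$ along this strand to the output. The $(N+1)$-st copy of $f$ is a different copy, and it stays at the input. Summing the terms, we get
$$w\otimes f=(X^{\otimes N}\otimes f)\circ h_0\circ(Y^{\otimes N}\otimes f)$$
for some $h_0:Y^{\otimes N}\otimes X\to X^{\otimes N}\otimes Y$.

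Let $\mathrm{ev}:(X^{\otimes N})^*\otimes X^{\otimes N}\to\mathbf 1$ be the evaluation, and set
$$U=(X^{\otimes N})^*\otimes Y^{\otimes N},\qquad u=\mathrm{ev}\circ(\mathrm{id}\otimes w),\qquad h=(\mathrm{ev}\otimes Y)\circ(\mathrm{id}\otimes h_0).$$
Then (1) holds. Moreover $u\ne0$, because it corresponds to $w$ by duality. ∎

**Lemma 3.2.** *Let $\mathcal D$ be an abelian monoidal category with right exact tensor product. Let $F:\mathcal T\to\mathcal D$ be an additive monoidal functor sending every nonzero $u:U\to\mathbf 1$ to an epimorphism. For every $f:Y\to X$ there is $k:Y'\to Y$ in $\mathcal T$ such that $fk=0$ and*
$$FY'\otimes C\to FY\otimes C\to FX\otimes C$$
*is exact for all $C\in\mathcal D$.*

*Proof.* Take $Y'=U\otimes Y$ and $k=u\otimes Y-h\circ(U\otimes f)$. Then $fk=0$ by (1). If $j:D\to FY\otimes C$ is the kernel of $Ff\otimes C$, then
$$(Fk\otimes C)\circ(FU\otimes j)=Fu\otimes j=j\circ(Fu\otimes D).$$
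Since $Fu\otimes D$ is an epimorphism, the image of $Fk\otimes C$ contains $D$. ∎

Let $\widehat{\mathcal T}$ be the Grothendieck category of $K$-linear functors from $\mathcal T^{\mathrm{op}}$ to vector spaces. We identify objects of $\mathcal T$ with representable presheaves, so an element $m\in M(Y)$ is a morphism $Y\to M$. Call $m$ *torsion* if $m\circ(u\otimes Y)=0$ for some nonzero $u:U\to\mathbf 1$.

**Proposition 3.3.** *Let $F$ be a faithful $K$-linear monoidal functor from $\mathcal T$ to a braided tensor category $\mathcal C$ over an extension of $K$. Its colimit-preserving extension $F_!:\widehat{\mathcal T}\to\operatorname{Ind}\mathcal C$ is exact. For $m\in M(Y)$, the morphism $F_!m:FY\to F_!M$ is zero if and only if $m$ is torsion.*

*Proof.* Lemma 3.2 applies because $F$ is faithful and $\mathbf 1$ is simple.

We first show that $F_!S\to FX$ is a monomorphism for every subpresheaf $S\subseteq X$. Filtered colimits are exact, so we may assume that $S$ is finitely generated. Then $S$ is the image of some $f:Y\to X$. The epimorphism $FY\to F_!S$ kills $\operatorname{im}Fk=\ker Ff$, which proves the claim.

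Let $D\in\operatorname{Ind}\mathcal C$ be injective. By the claim and adjunction, the presheaf $\operatorname{Hom}(F-,D)$ satisfies Baer's criterion, so it is injective. Thus $\operatorname{Hom}(F_!-,D)$ is exact for every injective $D$. Hence $F_!$ is exact.

If $m\circ(u\otimes Y)=0$ with $u\neq0$, then $F_!m=0$, because $F(u\otimes Y)$ is an epimorphism.

Conversely, suppose $F_!m=0$. By exactness, $F_!(\ker m)=FY$. Since $FY$ has finite length, the same holds for a finitely generated subpresheaf of $\ker m$. So there is $f:Y'\to Y$ with $mf=0$ and $Ff$ an epimorphism. Lemma 3.1 gives $u\neq0$ and $h$ with
$$(fh-u\otimes Y)\circ(U\otimes f)=0.$$
Now $F(U\otimes f)$ is an epimorphism and $F$ is faithful, so $u\otimes Y=fh$. Therefore $m\circ(u\otimes Y)=mfh=0$. ∎

## 4. The embedding theorem

We prove a relative version of Theorem A.

**Theorem 4.1.** *Let $V\in\mathcal C$ be as in Theorem A. Let $\mathcal A\subseteq\mathcal V$ be a sub-wheeled PROP and $\phi:\mathcal A\to\mathcal P$ a homomorphism. There are a commutative algebra $R$ and a homomorphism $\rho:\mathcal P\to\mathcal V_R$ such that $\rho\phi$ is the canonical map and*
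$$\rho(a)=0\iff\phi(z)\otimes a=0\ \text{ for some nonzero }z\in\mathcal A.$$

*Proof.* Put $\mathcal T=\mathcal T(\mathcal A)$. Let $F:\mathcal T\to\mathcal C$ and $H:\mathcal T\to\mathcal T(\mathcal P)$ be the functors given by the inclusion and by $\phi$. Since $F$ is faithful, all objects of $\mathcal T$ are PI. Define
$$M(Y)=\operatorname{Hom}(HY,\mathbf 1),\qquad R=F_!M.$$

The object $R$ is universal for families of morphisms $\eta(m)=F_!m:FY\to R$ that are linear in $m\in M(Y)$ and natural in $Y$. The tensor product of $\operatorname{Ind}\mathcal C$ preserves colimits in each variable. So there is a unique $\mu:R\otimes R\to R$ with
$$\mu\circ(\eta(m)\otimes\eta(m'))=\eta(m\otimes m').$$
It is associative and commutative with unit $\eta(\mathrm{id}_{\mathbf 1})$, because $F$ and $H$ are symmetric monoidal.

Taking $Y=E^{\otimes r}\otimes E^{*\otimes s}$, the map $\eta$ becomes
$$\rho:\mathcal P^r_s\to\operatorname{Hom}(V^{\otimes r}\otimes V^{*\otimes s},R)=(\mathcal V_R)^r_s.$$
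It preserves tensor products by the definition of $\mu$. It preserves contractions by naturality, since a contraction is precomposition with a morphism of $\mathcal T$. For $z:Y\to\mathbf 1$ in $\mathcal T$ we have $\eta(Hz)=\eta(\mathrm{id}_{\mathbf 1})\circ Fz$. Thus $\rho\phi$ is the canonical map. In particular $\rho$ preserves $1$ and the identity wire.

By Proposition 3.3, $\rho(a)=0$ exactly when $Hu\otimes a=0$ for some nonzero $u:U\to\mathbf 1$. Restricting to a summand of $U$, we may take $u$ to be an element of $\mathcal A$. ∎

**Proof of Theorem A.** Every $\mathcal V_R$ satisfies (A1) and (A2), since tensor products of nonzero morphisms in $\operatorname{Ind}\mathcal C$ are nonzero. Both conditions pass to sub-wheeled PROPs. Conversely, (A1) gives a homomorphism from $\mathcal A=\mathcal Z/I_V$ to $\mathcal P$. By (A2), the map $\rho$ of Theorem 4.1 is injective. ∎

For $a\in\mathcal P$, the elements $z\in\mathcal Z$ with $z\otimes a=0$ form an ideal $\operatorname{ann}(a)$. Theorem A says that $\mathcal P$ embeds exactly when $\operatorname{ann}(a)=I_V$ for all $a\ne0$.

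In characteristic 0 a single element tests (A2). Let $y_{i,j}$ be a Young symmetriser of the rectangle with $i$ rows and $j$ columns, and put $y_{i,j}=1$ if $ij=0$.

**Corollary 4.2.** *Let $\operatorname{char}K=0$ and $V=K^{m|n}$. Then $\mathcal P$ embeds in some $\mathcal V_R$ if and only if*
$$t=m-n,\qquad y_{m+1,n+1}=0,\qquad y_{m,n}\otimes a\neq0\ \text{ for all }a\ne0.$$

*Proof.* For $i,j\ge1$ let $J_{i,j}$ be the ideal generated by $t-i+j$ and $y_{i,j}$. It is denoted $\mathcal I(1,\{(i,j)\})$ in [DM]. By the classification in [DM, §4], the proper ideals strictly containing $(t-m+n)\mathcal Z$ are the $J_{i,j}$ with $i-j=m-n$. They form a chain, strictly decreasing in $i$.

The hook theorem [BR] says that a Young symmetriser of shape $\lambda$ acts as zero on the tensor power of $V$ exactly when $\lambda_{m+1}>n$. So $I_V=J_{m+1,n+1}$. Hence $y_{m,n}\notin I_V$, while every strictly larger ideal contains $y_{m,n}$. Apply this to $\operatorname{ann}(a)$. ∎

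For $n=0$ the third condition is empty, and this is the Derksen–Makam theorem. (The last corollary of [DM, §4] lists every $J_{i,j}$ as maximal. By the chain above, this holds only when $\min(i,j)=1$.)

**Proposition 4.3.** *Condition (A1) alone characterises embeddability if and only if $I_V$ is maximal. It is not maximal for $V=K^n$ with $n\ge2$ and $\operatorname{char}K=p>0$.*

*Proof.* If $I_V$ is maximal and (A1) holds, then for $a\neq0$ the proper ideal $\operatorname{ann}(a)$ equals $I_V$. If instead $I_V\subsetneq J\subsetneq\mathcal Z$, then $\mathcal Z/J$ satisfies (A1) but not (A2).

For $V=K^n$ in characteristic $p$, let $z=\sum_{\sigma\in S_p}\sigma$. It does not kill $e_1^{\otimes(p-1)}\otimes e_2$, so $z\notin I_V$. Every closed diagram containing $z$ is a multiple of its full contraction $t(t+1)\cdots(t+p-1)$, which is divisible by $t-n$. So $I_V+(z)$ is a proper ideal. ∎

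When $I_V$ is not maximal, the embeddable wheeled PROPs are therefore not closed under quotients, and no list of identities can characterise them.

## 5. The category of fractions

### Proof of Theorem C

**Step 1: localisation.** If $u,u'$ are nonzero morphisms to $\mathbf 1$, then $u\otimes u'$ is nonzero and factors through each of them. It follows that the torsion elements of a presheaf form a subpresheaf. It also follows that the presheaves consisting of torsion elements are closed under subobjects, quotients, extensions and direct sums.

Let $\pi:\widehat{\mathcal T}\to\mathcal S$ be the quotient by this localising subcategory. By Gabriel's theory [G], $\mathcal S$ is a Grothendieck category and $\pi$ is exact. Moreover $\pi$ has a fully faithful right adjoint $\pi_*$, and $M\to\pi_*\pi M$ has torsion kernel and cokernel.

Give $\widehat{\mathcal T}$ the Day convolution. This is the braided monoidal structure that extends that of $\mathcal T$ and preserves colimits in each variable. For $Y\in\mathcal T$ we have $M\otimes Y\cong M(-\otimes Y^*)$, as one checks on representables. So $-\otimes Y$ is exact and preserves torsion presheaves. It therefore preserves the class of morphisms inverted by $\pi$.

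Every presheaf is a cokernel of a map between sums of representables, and $\pi$ preserves colimits. So tensoring with any presheaf preserves this class. Hence the braided monoidal structure descends to $\mathcal S$. It still preserves colimits in each variable, since diagrams in $\mathcal S$ lift along $\pi_*$.

Let $\iota$ be the restriction of $\pi$ to $\mathcal T$. We record four properties.

* **(a)** $\iota$ is faithful. Indeed, by primeness, representable presheaves have no nonzero torsion elements.
* **(b)** $\iota u$ is an epimorphism for each nonzero $u:U\to\mathbf 1$. Indeed, every $g:Y\to\mathbf 1$ satisfies $g\circ(u\otimes Y)=u\circ(U\otimes g)$, so $\operatorname{coker}u$ is torsion.
* **(c)** The unit of $\mathcal S$ is simple. It is nonzero by (a). A nonzero subobject comes from a nonzero subpresheaf of $\mathbf 1$, so it is the whole unit by (b).
* **(d)** For $\varphi:\iota Y\to\pi M$ there is $u\neq0$ such that $\varphi\circ\iota(u\otimes Y)$ comes from $M(U\otimes Y)$. Indeed, $\varphi$ is an element of $(\pi_*\pi M)(Y)$, and $M\to\pi_*\pi M$ has torsion cokernel.

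By (c), the commutative ring $L=\operatorname{End}_{\mathcal S}(\mathbf 1)$ is a field. Let $\mathcal Q\subseteq\mathcal S$ be the full subcategory of objects isomorphic to $\operatorname{coker}\iota f$ for some morphism $f$ of $\mathcal T$. It is closed under finite direct sums and tensor products. Assertion 1 is immediate, and assertion 2 follows from (d).

**Step 2: $\mathcal Q$ is rigid.** By (b), Lemma 3.2 applies to $\iota$. Given a morphism $g$ of $\mathcal T$, apply the lemma to $g$ to obtain $k$, and then to $k$ to obtain $k'$. For every $C\in\mathcal S$, the morphism $\iota k\otimes C$ induces an isomorphism
$$\operatorname{coker}(\iota k'\otimes C)\cong\ker(\iota g\otimes C).$$
Taking $C=\mathbf 1$ shows that $\ker\iota g\in\mathcal Q$. By right exactness, the natural map
$$(\ker\iota g)\otimes C\to\ker(\iota g\otimes C)\tag{2}$$
is an isomorphism for all $C$.

Now let $A=\operatorname{coker}\iota f$. The functor $A\otimes-$ has the right adjoint $[A,C]=\ker(\iota f^*\otimes C)$. The canonical map $[A,\mathbf 1]\otimes C\to[A,C]$ is (2) for $g=f^*$, so it is an isomorphism. This is the standard criterion for $A$ to have a dual. The dual is $\ker\iota f^*$, which lies in $\mathcal Q$. In a braided category it is a two-sided dual.

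**Step 3: $\mathcal Q$ is abelian.** Let $\varphi:A\to B$ be a morphism of $\mathcal Q$, with $B=\operatorname{coker}\iota f$ and $f:Y\to X$. Choose an epimorphism $\iota W\to A$. By (b) and (d), after replacing $W$ by some $U\otimes W$, the composite $\iota W\to B$ comes from a morphism $g:W\to X$. Then $\operatorname{coker}\varphi$ is the cokernel of $\iota(f,g):\iota(Y\oplus W)\to\iota X$, so it lies in $\mathcal Q$.

The functor $[-,\mathbf 1]$ sends cokernels to kernels, and $\varphi\cong\varphi^{**}$. So $\ker\varphi\cong(\operatorname{coker}\varphi^*)^*$ also lies in $\mathcal Q$.

Thus $\mathcal Q$ is abelian and rigid with simple unit. Its tensor product is therefore exact. For $A\neq0$ the evaluation $A^*\otimes A\to\mathbf 1$ is an epimorphism, so tensor products of nonzero objects are nonzero.

**Step 4: length and growth.** Suppose that $\iota Y$ has a filtration with nonzero successive quotients $A_1,\dots,A_\ell$. Braids preserve the induced filtration on $(\iota Y)^{\otimes\ell}$, whose associated graded object is $(A_1\oplus\dots\oplus A_\ell)^{\otimes\ell}$. The braids $T_\sigma$, for $\sigma\in S_\ell$, map the nonzero summand $A_1\otimes\dots\otimes A_\ell$ isomorphically onto pairwise distinct summands. Hence they are linearly independent on $Y^{\otimes\ell}$.

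Since $Y$ is PI, this is impossible for some $\ell$. Longer filtrations can be coarsened to have exactly $\ell$ steps, so $\iota Y$ has finite length. By assertion 1, $\mathcal Q$ is a braided tensor category over $L$.

If $\mathcal T$ is symmetric, so is $\mathcal Q$, and $c_n(Y)\le C^n$ by Lemma 2.1. The length $\ell$ of $\iota Y^{\otimes m}$ then satisfies
$$\ell!\le c_\ell(Y^{\otimes m})\le c_{m\ell}(Y)\le C^{m\ell}.$$
Hence $\ell\le eC^m$, and $\mathcal Q$ has moderate growth.

**Step 5: scalars and extensions.** Let $\lambda\in L$. By assertion 2, $\lambda\,\iota u=\iota v$ for some $u,v:U\to\mathbf 1$ with $u\ne0$. By (a), $u\otimes v=v\otimes u$ in $\mathcal T$. If $\mathcal T$ is faithfully prime, this forces $v\in Ku$, so $\lambda\in K$.

Finally, let $F:\mathcal T\to\mathcal C$ be as in assertion 3. The functor $F_!$ is braided monoidal, by the universal property of Day convolution. By Proposition 3.3 it is exact and kills torsion presheaves. So it induces an exact braided monoidal functor $\mathcal S\to\operatorname{Ind}\mathcal C$. This sends $\operatorname{coker}\iota f$ to $\operatorname{coker}Ff\in\mathcal C$, and its restriction to $\mathcal Q$ is the required extension. ∎

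### Proof of Theorem D

Here $G(R)$ is the group of $R$-linear automorphisms of $R\otimes V$ that fix every element of $\mathcal A$. A tensor is invariant if it is fixed by $G(R)$ for all $R$.

Suppose $z\otimes v\in\mathcal A$ with $0\ne z\in\mathcal A$. For $g\in G(R)$ we get $z\otimes(gv-v)=0$ in $\mathcal V_R$, so $gv=v$.

For the converse, apply Theorem C to $\mathcal T(\mathcal A)$. The faithful functor $F:\mathcal T(\mathcal A)\to\mathcal C$ extends to an exact symmetric monoidal functor $\omega:\mathcal Q\to\mathcal C$. This gives a $K$-algebra map $L\to K$, so $L=K$.

We use the following consequence of Deligne's reconstruction theorem [D, Théorème 8.17]. A morphism $\omega A\to\omega B$ comes from $\mathcal Q$ if it commutes with all $R$-linear monoidal automorphisms of $R\otimes\omega$, for all $R$.

Such an automorphism acts on $R\otimes V$ by an element of $G(R)$, and on its tensor powers by the tensor powers of that element. So an invariant $v\in\mathcal V^r_s$ equals $\omega\varphi$ for some $\varphi:\iota E^{\otimes r}\to\iota E^{\otimes s}$. By assertion 2 of Theorem C, $Fu\otimes v$ lies in the image of $F$ for some $u\ne0$. A nonzero component of $u$ is the required $z$. ∎

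If $\mathcal A$ is simple and $v$ is invariant, the nonzero ideal $\{z\in\mathcal A:z\otimes v\in\mathcal A\}$ contains $1$. So $\mathcal A=\mathcal V^G$, as in [DM].

## 6. Adjoining wheels

**Proposition 6.1.** *Every prime PI PROP $\mathcal A$ embeds, as a PROP, in a prime PI wheeled PROP.*

*Proof.* Choose $N\ge0$ minimal such that $KS_{N+1}\to\mathcal A^{N+1}_{N+1}$ is not injective. Multiply a nontrivial relation by a permutation so that the identity occurs in it. Separating the terms in $S_N$ gives an equation in $\mathcal A$:
$$c\otimes\mathrm{id}=g,\qquad c\in KS_N,\qquad g=\sum_{\sigma(N+1)\neq N+1}g_\sigma\sigma.\tag{3}$$
By minimality, $c\ne0$ in $\mathcal A$. Every term of $g$ cuts the last wire, and we use this to open the cycles of a diagram.

Let $\mathcal W$ be the free wheeled PROP on the homogeneous elements of $\mathcal A$. Its basis consists of directed diagrams with vertices labelled by these elements. A diagram without oriented cycles or vertex-free loops is *acyclic*, and it has a value in $\mathcal A$.

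A *$k$-marking* $\mu$ of a diagram $\Gamma$ places some of the labels $1,\dots,k$ at distinct interior points of wires. Each label is used at most once, and every oriented cycle or loop must carry a label. Given $\mu$, add $k$ blocks to the right of $\Gamma$, each with $N$ external inputs and $N$ external outputs. Then proceed as follows.

* If label $i$ is unused, put $c$ in block $i$.
* If label $i$ is used, cut the wire at that point and insert $g$. Attach the last input and last output of $g$ to the cut ends, and its other inputs and outputs to block $i$.

Expand each copy of $g$ as in (3). In every term, a wire arriving at a marked point continues to an external output, and a wire leaving one comes from an external input. So every term is acyclic. Let $\Phi_\mu(\Gamma)\in\mathcal A$ be the value of this linear combination.

*Claim: $\Phi_\mu(\Gamma)$ depends only on $\Gamma$ and $k$.*

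First, placing a previously unused label $i$ at a point $x$ does not change the value. To see this, expand $g$ at all the old labels. In each resulting acyclic diagram, block $i$ and the wire through $x$ together form a box filled with $c\otimes\mathrm{id}$. The diagram with this box is acyclic, because all but one of the box's inputs, and all but one of its outputs, are external. By (3) we may fill the box with $g$ instead.

Now let $\mu,\nu$ be $k$-markings. Regarding them as $2k$-markings tensors their values with $c^{\otimes k}$. Choose a marking $\mu'$ that uses only the labels $k+1,\dots,2k$, at points not used by $\mu$ or $\nu$. By the previous paragraph, the $2k$-markings
$$\mu,\quad\mu\cup\mu',\quad\mu',\quad\nu\cup\mu',\quad\nu$$
all give the same value. Since $\mathcal A$ is prime, we may cancel $c^{\otimes k}$. This proves the claim.

By linearity, $\Phi_k(w)$ is defined for each $w\in\mathcal W$ and all large $k$. It has the following properties.

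1. $\Phi_{k+1}(w)=\Phi_k(w)\otimes c$.
2. $\Phi_{k+l}(w\otimes w')$ equals $\Phi_k(w)\otimes\Phi_l(w')$, up to a fixed reordering of inputs and outputs.
3. If $\Phi_k(w)=0$, then $\Phi_{k+1}(\partial w)=0$ for every contraction $\partial$.
4. If $w$ is a combination of acyclic diagrams with value $a$, then $\Phi_k(w)=a\otimes c^{\otimes k}$.

Properties 1, 2 and 4 follow from the claim by choosing the evident markings. For property 3, place label $k+1$ on the newly joined wire. Each term of $g$ cuts this wire again. It contributes $g_\sigma\,\Phi_k(w)\otimes\mathrm{id}^{\otimes(N-1)}$, with inputs and outputs reordered. (If $N=0$, then $g=0$ and there are no terms.)

Let $J$ consist of the $w$ with $\Phi_k(w)=0$ for large $k$. By property 1 and primeness, this condition does not depend on the choice of large $k$. By properties 2 and 3, $J$ is an ideal. By properties 2 and 4, $\mathcal W/J$ is prime.

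By property 4, a combination of acyclic diagrams lies in $J$ exactly when its value is zero. So sending $a\in\mathcal A$ to its one-vertex diagram is an injective homomorphism of PROPs $\mathcal A\to\mathcal W/J$. In particular $\mathcal W/J$ satisfies (3), so it is PI. ∎

**Proof of Theorem B.** The wheeled PROP $\mathcal V$ is prime, and it is PI over $K$ by Lemma 2.1(a). Both properties pass to sub-PROPs.

Conversely, let $\mathcal A$ be prime and PI. By Proposition 6.1 we may assume it is wheeled. Then $\mathcal T(\mathcal A)$ is prime, and all its objects are PI by Lemma 2.1(b). Apply Theorem C and take $V=\iota E$. ∎

An ideal is *prime* if the quotient by it is prime.

**Corollary 6.2.** *Let $K$ be any field, and let $V$ range over the objects of tensor categories of moderate growth over extensions of $K$.*

*(a) The prime ideals of $\mathcal Z$ are $0$, the ideals $q(t)\mathcal Z$ with $q$ irreducible, and the ideals $I_V$.*

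*(b) Let $\mathrm{Sym}$ be the PROP $\bigoplus_nKS_n$. Then $I_V\mapsto I_V\cap\mathrm{Sym}$ is a bijection from the ideals of the third kind onto the nonzero prime ideals of $\mathrm{Sym}$.*

*Proof.* (a) The listed ideals are clearly prime. Let $\mathfrak p\neq0$ be prime and take $0\ne\sum f_\sigma(t)\sigma\in\mathfrak p$. After multiplying by a permutation, we may assume that $f_{\mathrm{id}}$ has maximal degree. The full contraction $\sum f_\sigma(t)\,t^{\operatorname{cycles}(\sigma)}$ is then nonzero. So $\mathfrak p^0_0=(q)$ with $q$ irreducible.

If $\mathfrak p\ne q\mathcal Z$, then $\mathcal Z/\mathfrak p$ satisfies a nontrivial permutation identity over the field $K[t]/(q)$. By Lemma 2.1(a) and Theorem B, $\mathfrak p=I_V$ for some $V$.

(b) Theorem B, applied to quotients of $\mathrm{Sym}$, shows that the map is well defined and surjective. For injectivity, put $\mathfrak q=I_V\cap\mathrm{Sym}$ and choose $c,g$ as in (3) for $\mathrm{Sym}/\mathfrak q$. Given $w\in\mathcal Z$, mark its loops and carry out the construction above. This gives an element $w'\in\mathrm{Sym}$, defined without reference to $V$, with $w'\equiv w\otimes c^{\otimes k}$ modulo $I_V$. Since $I_V$ is prime and $c\notin I_V$, we have $w\in I_V$ if and only if $w'\in\mathfrak q$. ∎

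In characteristic $p$, Corollary 6.2 is a realisation theorem and does not give an explicit list of the ideals $I_V$. Benson, Etingof and Ostrik conjecture that, over an algebraically closed field, every tensor category of moderate growth fibres over $\mathrm{Ver}_{p^\infty}$ [BEO]. This is known for finite tensor categories [CF]. We neither use nor prove that conjecture.

## References

* [BEO] D. Benson, P. Etingof, V. Ostrik, *New incompressible symmetric tensor categories in positive characteristic*, Duke Math. J. 172 (2023).
* [BR] A. Berele, A. Regev, *Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras*, Adv. Math. 64 (1987).
* [C1] K. Coulembier, *Monoidal abelian envelopes*, Compos. Math. 157 (2021).
* [C2] K. Coulembier, *Maximal ideals in the finitary symmetric group algebra in characteristic two*, arXiv:2608.18782.
* [CEH] K. Coulembier, I. Entova-Aizenbud, T. Heidersdorf, *Monoidal abelian envelopes and a conjecture of Benson–Etingof*, arXiv:1911.04303.
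* [CEKO] K. Coulembier, P. Etingof, A. Kleshchev, V. Ostrik, *Super invariant theory in positive characteristic*, arXiv:2211.11933.
* [CEO] K. Coulembier, P. Etingof, V. Ostrik, *Tensor ideals of abelian type and quantum groups*, arXiv:2511.08859.
* [CF] K. Coulembier, J. Flake, *The Benson–Etingof–Ostrik conjecture for finite tensor categories*, arXiv:2610.04096.
* [D] P. Deligne, *Catégories tannakiennes*, The Grothendieck Festschrift II, Birkhäuser, 1990.
* [DM] H. Derksen, V. Makam, *Invariant theory and wheeled PROPs*, arXiv:1909.00443.
* [DP] C. De Concini, C. Procesi, *A characteristic free approach to invariant theory*, Adv. Math. 21 (1976).
* [EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.
* [EP] P. Etingof, D. Penneys, *Rigidity of non-negligible objects of moderate growth in semisimple braided categories*, arXiv preprint, 2024.
* [G] P. Gabriel, *Des catégories abéliennes*, Bull. Soc. Math. France 90 (1962).
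* [JSV] A. Joyal, R. Street, D. Verity, *Traced monoidal categories*, Math. Proc. Cambridge Philos. Soc. 119 (1996).
* [N] *On naturality of cohomological support for small quantum groups*, arXiv:2611.10519.
* [OS] P. O'Sullivan, *Super Tannakian hulls*, arXiv:2012.15703.
* [P] C. Procesi, *A formal inverse to the Cayley–Hamilton theorem*, J. Algebra 107 (1987).
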